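# The Lower Critical Dimension of the XY Spin Glass on Decorated Lattices Is Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ±J XY spin glass, with independent symmetric couplings, on lattices decorated with a finite density of extra spins and short bonds. We prove that the lower critical dimension of this class of models is exactly two. On the cubic lattice, and on self-similar lattices of any dimension D > 2, an arbitrarily small density of added bonds produces spin-glass and chiral-glass order at nonzero temperature. For D ≤ 2 no decoration of finite density produces spin-glass order. If repeated bonds are allowed, the spin stiffness exponent attains its largest possible value, D − 2, for every 2 < D < 3.

---

Frustration makes planar spins non-collinear, so an XY spin glass can break both rotation and reflection symmetry [1]. Spin-glass order was long thought to require at least four dimensions. Maucourt and Grempel [2] challenged this view by measuring the spin stiffness exponent $\lambda_s=0.056\pm0.11$ in 3D, which puts the lower critical dimension (LCD) near three. Akino and Kosterlitz [3] later obtained $\lambda_s\approx0.10$. Monte Carlo work supports a transition at nonzero temperature [4,6], although nearly marginal behavior has also been reported [5]. All this evidence is numerical. The closest theorems concern Ising spins with continuously distributed couplings on diamond hierarchical lattices. Collet and Eckmann [7] proved order there in high dimension, and Pei [8] did so for $D=3$ and, with computer assistance, for $D\approx2.585$. Numerical studies of Ising spins on families of hierarchical lattices give LCDs of 2.520 and 2.431 [9]. We know of no proof of spin-glass order for short-range planar spins with independent symmetric couplings on a finite-dimensional lattice.

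In this paper we determine the LCD when the lattice may be decorated. The decoration is deterministic, and every added bond has its own independent random sign. The obvious construction is marginal in 3D: $n$ random bonds give a coupling of order $\sqrt n$, so a rigid chain of $L$ such couplings needs $n\gtrsim L^2$, or $L^3$ bonds in all. We show that $L^{2+\epsilon}$ bonds suffice. We do not settle the question for the undecorated cubic lattice.

The Hamiltonian on a finite graph is
$$H=-\sum_{\langle xy\rangle}J_{xy}\cos(\theta_x-\theta_y),$$
where the $J_{xy}$ are independent fair signs. We write $\mathbf S_x=(\cos\theta_x,\sin\theta_x)$. "Probability" and $[\cdot]$ refer to the disorder; "weight" and $\langle\cdot\rangle$ refer to the Gibbs measure. Fix any interval $I=[\beta_1,\beta_2]\subset(0,\infty)$ of inverse temperatures. Constants $c,C>0$ may depend on $I$ and on parameters already fixed, and estimates are uniform in $\beta\in I$.

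Choose an integer $a\ge2$ and a set $P\subset\{0,\dots,a-1\}^3$ with $0\in P$ and $|P|\ge2$. Put $A_0=\{0\}$ and $A_{m+1}=\bigcup_{p\in P}(a^mp+A_m)$. With its nearest-neighbor bonds, $A_m$ is a lattice of dimension $D=\ln|P|/\ln a$. The full set $P$ gives the simple cubic lattice.

A *placement* of a graph assigns its spins to sites of $\mathbb Z^3$ so that each bond joins equal or adjacent sites. Distances between sites are in the $\ell^1$ norm. A *decoration* of $A_m$ is a placed graph containing the lattice $A_m$. Order is measured on the original spins, with free boundary conditions:
$$q_m=|A_m|^{-2}\sum_{x,y\in A_m}\big[\langle\mathbf S_x\cdot\mathbf S_y\rangle^2\big].$$

**Theorem 1.** (a) *If $D\le2$, then $q_m\to0$ at every nonzero temperature, for all decorations with $O(|A_m|)$ bonds.*

(b) *If $D>2$ and $\rho>0$, there are decorations without repeated bonds such that, for all large $m$:*

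- *at most $\rho|A_m|$ bonds are added, and each site carries at most $(\ln|A_m|)^C$ spins and bonds;*
- *for $\beta\in I$ we have $q_m\ge c$, and there is long-range chiral-glass order;*
- *for small $\beta$, $|\langle\mathbf S_x\cdot\mathbf S_y\rangle|\le Ce^{-|x-y|}$ for all $x,y\in A_m$.*

A *network* is a connected graph with two terminal spins. Its *length* is their graph distance. Its *potential* $V(t)$, defined up to a constant, is the logarithm of the partition function when the terminals make an angle $t$. Its domain-wall free energy is $W_s=\beta^{-1}[(V(0)-V(\pi))^2]^{1/2}$.

**Theorem 2.** *A network of length at least $L$ with $B$ bonds has $W_s\le\pi^2B/2L^2$. For each $2<D<3$ there are such networks, with repeated bonds allowed, that have $B\le CL^D$ and $W_s\ge cL^{D-2}$ for $\beta\in I$.*

Call a network an *$\eta$-bond* if one terminal has degree one and, with probability at least $1-\eta$, its potential is uniformly within $\eta$ of $\pm\beta\cos t$. Theorem 1(b) rests on the following result.

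**Theorem 3.** *Fix $\epsilon>0$. For all $L\ge3$ and $0<\eta<1$ there is an $\eta$-bond with at most $C\eta^{-48}L^{2+\epsilon}$ bonds, none repeated. It can be placed between any sites $x,y$ with $|x-y|\le L$, within distance $2L$ of $x$, with at most $C\eta^{-48}(\ln L)^C$ spins per site.*

The method is to transmit the axis of a spin and its sign separately. The axis is carried by the biquadratic coupling that competing bonds generate, as in Slonczewski's mechanism [10]. The sign would normally be lost at the weakest coupling of a long chain. We avoid weak couplings with switches, and freeze the switches with a finite random energy model [11]. We also borrow the use of auxiliary spins to store a table of energies [12], and the ideas of error restoration and self-simulation from reliable computation [13].

Four elementary facts will be used throughout.

(F1) $V$ is even. Its law is invariant under $t\to t+\pi$, as one sees by reversing the bonds at a terminal. Potentials add in parallel. In series, the angles across the pieces are independent, with densities proportional to $e^{V_i}$.

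(F2) $|V'|$ is at most $\beta$ times the degree of either terminal. Since series connection is convolution, a bound $|V(t)-V(t')|\le\Lambda|t-t'|+h$ for one piece passes to the whole. Likewise, if one piece is a single bond, the first three derivatives of $V$ are bounded by $C$.

(F3) A network of length at least $L$ with $B$ bonds has $V''\ge-\beta B/L^2$. To see this, rotate each spin at distance $j$ from the first terminal by $t\min(j/L,1)$, differentiate twice, and drop the variance term. Similarly, $\ell$ pieces in series with $V_i''\ge-\Lambda$ have $V''\ge-\Lambda/\ell$. As $V'(0)=V'(\pi)=0$, the upper bound in Theorem 2 follows.

(F4) Let $X_1,\dots,X_M$ be independent and symmetric, with $\Pr(|X_j|\ge w)\ge1/2$. Then $\Pr(|\sum X_j|\le rw)\le C(r+1)/\sqrt M$. This is the Erdős–Littlewood–Offord inequality [14], applied after conditioning on the moduli.

We begin with the axis. Let $d(t)=\operatorname{dist}(t,\pi\mathbb Z)$. An *aligner* is a network that has a single bond as one of its pieces in series and satisfies
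$$[V(t)-V(\pi/2)]\le-c_0\,d(t-\pi/2)^2.\tag{1}$$
A path of two bonds has mean potential
$$f(t)=\tfrac12\ln\{I_0(2\beta\cos\tfrac t2)\,I_0(2\beta\sin\tfrac t2)\}=\text{const}+\tfrac12\sum_k\ln(1-a_k^2\cos^2t).$$
Here $a_k=2\beta^2/(2\beta^2+j_k^2)$, and the $j_k$ are the positive zeros of the Bessel function $J_0$. Fix $c_0>0$ so that both $f$ and $f_1(t)=\ln\cosh(\beta\sin t)$ satisfy (1) with $2c_0$ in place of $c_0$. A two-bond path is then an aligner.

A *bundle* is $n$ copies of an aligner in parallel. An *$(n,\ell)$-chain* is $\ell$ bundles in series.

**Lemma 1.** *The following hold uniformly over aligners.*

(a) *Let $n\le\ell^2$. With probability at least $1-C/\ell$, for all $0<\eta\le1/2$, the set $d(t-\ell\pi/2)\ge\eta$ has weight at most $2e^{-c\eta^2n/\ell}$. If also $\eta^2n/\ell\ge C$, each of the two arcs $d(t-\ell\pi/2)<3\eta$ has weight at least $1/3$.*

(b) *Let $n/\ell\to\infty$ and $n/\ell^2\to0$. There is $v\in[c,C]$, depending only on $n$, $\beta$ and the aligner, such that with $K=n/(\ell v)$,*
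$$V(t)=-\tfrac12K\,d(t-\ell\pi/2)^2+o(K)\tag{2}$$
*in probability, uniformly in $t$.*

*Proof.* Write the potential of a bundle as its mean plus $\sqrt n\,Z(t)$, and let $z=\sup|Z'|$. Then $[z]\le\int[|Z''|]\le C$. Changing one aligner changes $z$ by at most $C/\sqrt n$, so $z$ has Gaussian tails by McDiarmid's inequality.

The angle across the bundle is $\pm(\pi/2+u)$, with $|u|\le\pi/2$ and a symmetric sign. Modulo $\pi$ it equals $\pi/2+\xi$, where $\xi=\pm u$ is symmetric. The variable $y=\sqrt n\,u$ has density proportional to $e^{\varphi(y)}$, where
$$-Cy^2-z|y|\le\varphi(y)\le-c_0y^2+z|y|.$$
Splitting the integral at $|y|=C(1+z)$ gives
$$\langle e^{2|y|}\rangle\le Ce^{Cz}.\tag{3}$$
The density of $y$ is bounded when $z$ is bounded, so $v=[\langle y^2\rangle]$ lies in $[c,C]$. For $|\lambda|\le1$,
$$\ln\langle e^{\lambda\sqrt n\,\xi}\rangle=\tfrac12\lambda^2\langle y^2\rangle+O(\lambda^4e^{Cz}).\tag{4}$$

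By Chebyshev's inequality, $\sum_{i\le\ell}e^{Cz_i}=O(\ell)$ with probability at least $1-C/\ell$. On that event $\Xi=\sum\xi_i$ obeys $\ln\langle e^{\mu\Xi}\rangle\le C\ell\mu^2/n$ for $|\mu|\le\sqrt n$. Taking $\mu=\pm c\eta n/\ell$ proves the first claim in (a). On the same event, $|\xi_1|\ge\eta$ has weight at most $C\ell/(n\eta^2)$. Reversing the angle across the first bundle preserves the measure and shifts $t$ by $\pi$, up to an error $2|\xi_1|$. This proves the second claim.

For (b), Eq. (4) and the law of large numbers give $K^{-1}\ln\langle e^{sK\Xi}\rangle\to s^2/2$ for every real $s$, on events of probability tending to one. By the Gärtner–Ellis theorem [15], $t$ modulo $\pi$ obeys a large deviation principle with speed $K$ and rate $d(t-\ell\pi/2)^2/2$. The same principle holds modulo $2\pi$. For its lower bound, apply the result to the last $\ell-1$ bundles and note that the first angle is near each of $\pm\pi/2$ with weight tending to $1/2$. Finally, (F3) and periodicity give $|V'|\le CK$, which turns the large deviation principle into the uniform statement (2). ∎

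Aligners can be lengthened at nearly quadratic cost. Take an $(n,\ell)$-chain with $\ell$ odd and $n=A\ell\le\ell^2$, and append one bond. By Lemma 1(a), evenness and (F2), its mean potential is uniformly as close to $f_1$ as we wish once $A$ and $\ell$ are large. Third derivatives are bounded, so by interpolation the second derivatives are close too. Both functions are even and $\pi$-periodic, hence stationary at $\pi/2$. Therefore (1) holds again.

Each such step multiplies the length by at least $\ell$ and the number of bonds by at most $2A\ell^2$. Fix $A$ and then take $\ell$ large. Iteration gives, for every $L$, an aligner of length at least $L$ with at most $CL^{2+\epsilon}$ bonds. Degrees stay bounded if the copies in the first bundle have their degree-one ends at the terminal.

**Lemma 2.** *Suppose a network has $|V'|\le C_1$ and $\Pr(|V(0)-V(\pi)|\ge c_1)\ge1/2$. Put $M$ copies in parallel with a suitable chain of $O(M^{12})$ copies of any aligner, and append one bond. The result is a $CM^{-1/4}$-bond.*

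*Proof.* The potential $U$ of the $M$ copies has $|U'|\le N=\lceil C_1M\rceil$. By (F4), $|U(0)-U(\pi)|\ge M^{1/4}$ except with probability $CM^{-1/4}$. Apply Lemma 1(a) with $\ell=2N^4$, $n=\ell N^4$ and $\eta=1/N$, and multiply the weights by $e^U$. The complement of the two arcs then has weight at most $Ce^{\pi N-cN^2}$, and the less favored arc has weight at most $Ce^{-M^{1/4}}$. Outside these sets the angle is within $3/N$ of one definite value, $0$ or $\pi$. Convolution with the last bond gives the potential $\pm\beta\cos t+O(M^{-1/4})$. ∎

A *link of order $n$* is a network whose potential is, with probability at least $1-1/n$, within 1 of $\beta s_n\cos t$, where $s_n$ is a sum of $n$ independent fair signs. If repeated bonds are allowed, $n$ parallel bonds form a link. Otherwise we use $n$ parallel $(2n^2)^{-1}$-bonds, obtained by applying Lemma 2 to two-bond paths. Their signs are fair by (F1); on the exceptional event we assign the sign by a coin toss.

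We now transmit the sign. A *cable of strength $W$* is a network that ends, in series, in a link of order $\lceil(100W/\beta_1)^2\rceil$, and for which
$$|V(\pi/4)-V(3\pi/4)|\ge2W,\qquad|V(0)-V(\pi)|\ge2W\tag{5}$$
hold together with probability at least $1/2$. For large $W$ that link alone is a cable. The main step is the following.

**Lemma 3.** *There are $b_0$ and $C_0$, depending only on $I$, with this property. Let $b\ge b_0$ be even and let $g\ge1$. Suppose that $\ell$ is even and that $W$ and $\ell/W$ are large enough in terms of $b$ and $g$. Then a cable of strength $W'=gW$ can be built from*

- *at most $C_0b(\ln b)^2g^2$ copies of any cable of strength $W$;*
- *$O_{b,g}(1)$ links of order $O_{b,g}(W^2)$;*
- *$O_{b,g}(1)$ chains of any aligner, with $\ell$ or $\ell+1$ bundles and $n=\lceil\ell W'\rceil$.*

*If the old cable has length at least $L$ and the chains have length at least $2bL$, the new cable has length at least $2bL$.*

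*Proof.* Measure all potentials in units of $W'$. In these units the constant $K$ in (2) lies in $[c,C]$, and it is asymptotically the same for the even and the odd chain. Set
$$\Gamma=600\beta_2/\beta_1,\quad Q=\lceil10\ln b\rceil,\quad N=bQ,\quad M=\lceil C_*Qg^2\rceil,$$
where $C_*$ will depend only on $I$.

Introduce spins with angles $x_0,\dots,x_b$, switches $z_{iq}$ for $1\le i\le b$ and $1\le q\le Q$, a reference spin $z_0$, and one spin $\zeta_\alpha$ for each $\alpha\in\{\pm1\}^N$. The first terminal is $x_0=0$. Connect them as follows.

i) Join $z_{iq}$ to each of $x_{i-1}$ and $x_i$ by $M$ old cables in parallel.

ii) Join $x_0$ to each other $x_i$ by $R$ chains with the parity of $i$. Join $x_0$ to each of $z_{iq},z_0,\zeta_\alpha$ by $R$ chains of each parity. The limiting potential (2) of these chains is maximal exactly on the finite set $\Sigma$ where $x_i\equiv i\pi/2\pmod\pi$ and the other angles are odd multiples of $\pi/4$. Elsewhere it is lower by at least $cR\operatorname{dist}(\cdot,\Sigma)^2$. On $\Sigma$ define the signs
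$$\chi_{iq}=\sin2z_{iq},\quad\chi_0=\sin2z_0,\quad\omega_\alpha=\sin2\zeta_\alpha,\quad\tau_i=\sin(x_{i-1}+x_i).$$

iii) On $\Sigma$, an even or odd chain between spins with signs $\chi$ and $\omega$ contributes $\pm(\pi^2K/16)\chi\omega$, up to a constant. Add such chains to produce
$$\Lambda\sum_\alpha\omega_\alpha\{\alpha\cdot\chi-(N-1)\chi_0\}.$$
Use enough of them that $\Lambda\ge\sigma\sqrt N+1$ throughout $I$, where $\sigma=1000\Gamma\sqrt N\beta/\beta_1$.

iv) Join each $\zeta_\alpha$ to $z_0$ by a link of order $\lceil(\sigma W'/\beta)^2\rceil$, a number independent of $\beta$. By the central limit theorem we may write its amplitude as $\sigma G_\alpha+o(1)$, with independent standard Gaussians $G_\alpha$.

v) Join $x_b$ to the second terminal by the link required of a cable of strength $W'$. Its amplitude $G$ satisfies $2\le|G|\le\Gamma/2$ with probability at least $0.97$ for large $W$.

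We first reduce the integral over these spins to a maximum over $\Sigma$. By (F2) and (2), with probability at least $0.99$ the terms from i) and iii)–v) are within $o(1)$ of an $A$-Lipschitz function, where $A=A(b,g)$ does not depend on $R$. The maximum over all angles therefore exceeds the maximum over $\Sigma$ by at most $CA^2/R+o(1)$. Fix $R$ so that $CA^2/R\le1/10$. The number of angles and the Lipschitz constants are now fixed, so Laplace's method applies as $W\to\infty$. It shows that the new potential is within $1/5$ of the maximum over $\Sigma$.

We next compute that maximum. By reflection we may take $\chi_0=1$; this does not affect v), since $x_b\in\{0,\pi\}$. The number $\alpha\cdot\chi-(N-1)$ equals 1 if $\alpha=\chi$ and is at most $-1$ otherwise. The link at $\zeta_\alpha$ contributes 0 if $\omega_\alpha=-1$. If $\omega_\alpha=1$ it contributes $\sigma|G_\alpha|$, since $\zeta_\alpha$ may be turned by $\pi$.

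Except with probability $2^{N+1}e^{-2N}$, all $|G_\alpha|$ are at most $2\sqrt N$. Then $2\Lambda>\sigma|G_\alpha|$, so the optimum has $\omega_\alpha=1$ exactly when $\alpha=\chi$. The value of iii) is then $\Lambda\sum_\alpha|\alpha\cdot\chi-(N-1)|$, which does not depend on $\chi$.

On $\Sigma$ the two groups of cables at $z_{iq}$ contribute, up to a constant,
$$X\operatorname{sgn}\cos(z_{iq}-x_{i-1})+X'\operatorname{sgn}\cos(z_{iq}-x_i).$$
Here $X$ and $X'$ are each sums of $M$ independent copies of $\{V(\pi/4)-V(3\pi/4)\}/2$. The product of the two signs is $\chi_{iq}\tau_i$. Maximizing over $z_{iq}\to z_{iq}+\pi$ leaves a constant plus $\tau_i\chi_{iq}Y_{iq}$, where
$$Y_{iq}=\operatorname{sgn}(XX')\min(|X|,|X'|).$$
Since $b$ is even, $x_b=\sum_i(-1)^i(x_{i-1}+x_i)$, which gives $\cos x_b=\prod_i\tau_i$. All sign vectors $\tau$ occur. We must therefore maximize $E(\chi,\tau)+G\cos t\prod_i\tau_i$, where
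$$E(\chi,\tau)=\sum_i\tau_i\Phi_i(\chi)+\sigma|G_\chi|,\qquad\Phi_i(\chi)=\sum_q\chi_{iq}Y_{iq}.$$

Condition on the $Y_{iq}$, and put $e(\chi)=\sum_i|\Phi_i(\chi)|/\sigma$. Call the maximizer $\chi^*$ of $e(\chi)+|G_\chi|$ the winner. We claim that, with probability at least $0.98$ for large $b$,
$$\chi^*\text{ wins by at least }\Gamma/\sigma,\qquad|\Phi_i(\chi^*)|\ge\Gamma\ \text{ for all }i.\tag{6}$$

Let $F$ be the distribution function of $|G_\chi|$. Given the other Gaussians, $\chi$ wins when $|G_\chi|$ exceeds some threshold $r_\chi$, and it wins by $h$ when $|G_\chi|>r_\chi+h$. The hazard rate $F'/(1-F)$ vanishes at negative arguments and is at most $r+1$ at $r\ge0$. For $r_\chi\le2\sqrt N$, the ratio of the second probability to the first is thus at least $e^{-h(2\sqrt N+h+1)}$. This is at least $e^{-0.004}$ for $h=\Gamma/\sigma$. A winner with $r_\chi>2\sqrt N$ requires some $|G_\alpha|>2\sqrt N$. Summing over $\chi$ proves the first part of (6) with probability at least $0.99$.

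For the second part, (F4) gives $\Pr(|Y_{iq}|\ge c\sqrt M/g)\ge0.81$. By Hoeffding's inequality, at least half of the entries in every row $i$ are this large, except with probability $be^{-0.19Q}$. Both $Q\sqrt M/g$ and $Q\sigma/\sqrt b$ are of order $Q^{3/2}$, so for large $C_*$ we then have
$$\sum_q|Y_{iq}|\ge\Gamma+2Q\sigma/\sqrt b\qquad\text{for all }i.\tag{7}$$

Reversing a row of $\chi$ preserves $e$, so $e$ has at least $2^b$ maximizers. The winning value $y$ is therefore at least $\max e+\sqrt b$, except with probability $F(\sqrt b)^{2^b}$. This probability tends to zero because $\ln2>1/2$. The probability density that $\chi$ wins with value $y$ is
$$\frac{F'}{F}\big(y-e(\chi)\big)\prod_\alpha F\big(y-e(\alpha)\big).\tag{8}$$

Suppose $|\Phi_i(\chi)|<\Gamma$. Let $\chi^+$ be $\chi$ with row $i$ replaced by the signs of the $Y_{iq}$. By (7), $e(\chi^+)-e(\chi)\ge2Q/\sqrt b$. Now $F$ increases, and $F'(r+h)\le e^{-rh}F'(r)$ for $r,h\ge0$. Hence, for $y\ge\max e+\sqrt b$, the density (8) for $\chi$ is at most $e^{-2Q}$ times that for $\chi^+$. The map $\chi\mapsto\chi^+$ is at most $2^Q$-to-one. Summing over $\chi$ and $i$ bounds the remaining failure probability by $b(2e^{-2})^Q$. All these errors vanish as $b\to\infty$, which proves (6).

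By (6), any configuration whose $\prod\tau_i$ is opposite to that of the maximizer of $E$ loses at least $\Gamma$. Indeed, it either changes $\chi$ or reverses some $\tau_i$ at fixed $\chi^*$. Since $2|G|\le\Gamma$, the last link cannot overcome this loss. The new potential is therefore within $1/5$ of $\pm G\cos t$, with $|G|\ge2$, and this gives (5). All the events used hold together with probability above $0.9$.

There are $2bQM$ old cables. A path from $x_0$ to $x_b$ crosses either a chain or at least $2b$ old cables, which gives the length. ∎

*Proof of Theorem 3.* We may assume $\epsilon\le1/20$. Iterate Lemma 3 with $g=1$ and fixed large $b,W,\ell$, making the chains from aligners of the required length. At length $(2b)^k$, the number of bonds satisfies
$$B_k\le C_0b(\ln b)^2B_{k-1}+C(2b)^{(2+\epsilon)k},$$
so $B_k\le C(2b)^{(2+\epsilon)k}$. Degrees stay bounded if the old cables meeting $x_0$ do so with their link ends. For any fixed $\delta>0$, Lemma 2 now gives $\delta$-bonds $\mathcal N_L$ of length at least $L$, with at most $CL^{2+\epsilon}$ bonds and degrees at most some $\Delta$.

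For small enough $\delta$, these networks have a substitution property: *$\mathcal N_L$ remains a $\delta$-bond when every bond but the last is replaced by a copy of any one $\delta$-bond.* Indeed, substitution in a piece with $N_0$ bonds changes its potential by at most $N_0\delta$, except with probability $N_0\delta$. The finitely many types of link in use therefore remain links. Two-bond paths remain aligners, and the lengthening step still gives (1), both by the interpolation argument above. Lemmas 1–3 hold for arbitrary aligners, links and cables. The derivative bound needed in Lemma 2 persists because a $\delta$-bond has $|V'|\le\beta$. None of these conditions on $\delta$ involves $L$ or the number $M$ of Lemma 2, which is chosen last. Fix such a $\delta$.

We use substitution to spread the network in space. For $L\le L_0$, let $\mathcal B_L=\mathcal N_L$, placed along a shortest lattice path according to graph distance. For $L>L_0$, put $R=\lceil L^{4/5}\rceil$ and $s=\lceil4L/R\rceil$. Obtain $\mathcal B_L$ by substituting $\mathcal B_R$ into $\mathcal N_{s+1}$, with degree-one ends at the first terminal. Then $\mathcal B_L$ is a $\delta$-bond whose terminal degrees are at most $\Delta$ and whose other degrees are at most $\Delta^2$. The recursion has $O(\ln\ln L)$ steps, so the number of bonds is $|\mathcal B_L|\le CL^{2+\epsilon}(\ln L)^C$.

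Suppose that $\mathcal B_R$ has been placed for each displacement of size at most $R$. Choose points $p_0=x,\dots,p_s=y$ along a shortest lattice path, with steps at most $R/2$. Put the first terminal of $\mathcal N_{s+1}$ at $x$ and both ends of its last bond at $y$. Put every other vertex, at graph distance $j$ from the first terminal, independently and uniformly in the cube of half-side $\lfloor R/12\rfloor$ about $p_{\min(j,s)}$. Adjacent vertices are then at distance at most $R$, so the copies of $\mathcal B_R$ can be inserted. Everything lies within $2L$ of $x$.

Summing over displacements, a copy with two random ends covers a given site with probability at most $C|\mathcal B_R|/R^3$. There are at most $Cs^{2+\epsilon}$ copies, so these probabilities add up to at most $R^{-1/3}$ when $L_0$ is large. Divide these copies into $2\Delta$ matchings. Within a matching the placements are independent, so twelve copies cover the site with probability at most $R^{-4}$. Only $O(R^{15/4})$ sites are involved. Hence some placement has at most $24\Delta$ copies at every site, including those with a fixed end. By induction, $\mathcal B_L$ has at most $C(\ln L)^C$ spins per site.

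Finally, apply Lemma 2 with $M\asymp\eta^{-4}$, using two copies of $\mathcal B_L$ in series both as the given network and as the aligner. Place the last bond at $y$ and all other junctions at $x$. This uses $O(\eta^{-48})$ copies of $\mathcal B_L$. Running the argument with $\epsilon/2$ in place of $\epsilon$ absorbs the logarithm in the number of bonds. ∎

We now turn to the lattices, taking first $D\le2$. Here the classical Mermin–Wagner argument [16] applies.

*Proof of Theorem 1(a).* Let $r=a^{m/2}$. For $x\in A_m$, give a spin placed at $w$ the value $u^x=(1-\ln(1+|w-x|)/\ln r)_+$, and let $\mathcal D=\sum_vu^x_v\,\partial/\partial\theta_v$. For $|x-y|\ge r$, integration by parts gives
$$\langle\cos(\theta_x-\theta_y)\rangle=\beta\langle\sin(\theta_x-\theta_y)\mathcal DH\rangle,\qquad\beta\langle(\mathcal DH)^2\rangle=\langle\mathcal D^2H\rangle.$$
Thus $\langle\mathbf S_x\cdot\mathbf S_y\rangle^2\le\beta\sum_e(\nabla_eu^x)^2$, where $e$ runs over the bonds. A ball of radius $j\ge1$ contains at most $Cj^D\le Cj^2$ points of $A_m$. Hence $\sum_x(\nabla_eu^x)^2\le C/\ln r$ for each $e$. Averaging over $x$ and $y$ gives $q_m\le C\beta/m+Ca^{-mD/2}$. ∎

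For $D>2$, and in particular for the cubic lattice, we join a hierarchy of sites by long bonds and sum errors along lines of ancestors, as in [7,8].

*Proof of Theorem 1(b).* Choose $\epsilon<D-2$. For $x\in A_m$, let $x_k$ be obtained by setting the $k$ lowest base-$a$ digits of each coordinate to zero. There are $|A_m|a^{-Dk}$ such level-$k$ corners, and $x_m=0$. Put $M_k=k^8$ and $\eta_k=k^{-12}$, and fix a large $k_0$.

For $k_0\le k\le m$, give each level-$k$ corner a new partner spin at the same site, joined to it by a bundle of $M_k^3$ two-bond paths. Call this pair a level-$k$ frame. For $k<m$, join each spin of the frame at $x_k$ to each spin of the level-$(k+1)$ frame at $x_{k+1}$ by $M_k$ parallel $\eta_k$-bonds. Take these from Theorem 3 with $L=L_k=3a^{k+1}$. If the two spins coincide, omit that connection.

The number of added bonds per lattice site is at most
$$C\sum_{k\ge k_0}k^Ca^{-(D-2-\epsilon)k},$$
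which is below $\rho$ for large $k_0$. At each level only boundedly many frames contribute to a given site. Each site therefore carries at most $m^C$ spins and bonds.

First we show that each joined pair has a frozen scalar product $\phi=\mathbf S\cdot\mathbf S'$, whatever the rest of the system does (compare [17]). Except with probability $M_k\eta_k$, the potential joining them is within $M_k\eta_k$ of $\beta s\phi$. Here $s$ is a sum of $M_k$ fair signs, independent of all other couplings. For the exact potential $\beta s\phi$,
$$\langle\phi\rangle_{s+2}-\langle\phi\rangle_s=\beta\int_s^{s+2}\operatorname{Var}_u\phi\,du\ge2\beta e^{-4\beta}\operatorname{Var}_s\phi.$$
The left sides sum to at most 2, and each value of $s$ has probability at most $M_k^{-1/2}$. In the actual system, therefore,
$$[\operatorname{Var}\phi]\le C(M_k^{-1/2}+M_k\eta_k)\le Ck^{-4}.\tag{9}$$

Next, each frame is nearly orthogonal. The other connections of a partner change the conditional density of its angle by a factor at most $e^{CM_k}$. By (3) and Jensen's inequality, its mean angular deviation from perpendicularity is at most $CM_k/M_k^{3/2}=Ck^{-4}$.

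Take two replicas, and write $\|X\|=[\langle|X|^2\rangle]^{1/2}$. Let $F_k$ and $\tilde F_k$ be the $2\times2$ matrices whose columns are the spins of the frame at $x_k$ in the two replicas. The last two estimates give
$$\|F_k^TF_k-1\|=\|F_kF_k^T-1\|\le Ck^{-2},\qquad\|F_k^TF_{k+1}-\tilde F_k^T\tilde F_{k+1}\|\le Ck^{-2}.$$
Put $O_k=\tilde F_kF_k^T$. With errors of norm at most $Ck^{-2}$,
$$O_k\approx\tilde F_k(F_k^TF_{k+1})F_{k+1}^T\approx\tilde F_k(\tilde F_k^T\tilde F_{k+1})F_{k+1}^T\approx O_{k+1}.$$
The matrix $O_m$ is nearly orthogonal and is the same for all $x$. Summing over $k$, every level-$k_0$ frame satisfies $\|\tilde F-O_mF\|\le C/k_0$. For any two such frames, at sites $v$ and $w$, it follows that
$$\|F_v^TF_w-\tilde F_v^T\tilde F_w\|\le C/k_0.\tag{10}$$

The first entry of (10) gives
$$[\langle\mathbf S_v\cdot\mathbf S_w\rangle^2]\ge[\langle(\mathbf S_v\cdot\mathbf S_w)^2\rangle]-C/k_0.$$
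For any planar unit vectors, the average of $(\mathbf S_v\cdot\mathbf S_w)^2$ over all pairs is $\frac12+\frac12|\operatorname{avg}_ve^{2i\theta_v}|^2\ge\frac12$. Thus, for large $k_0$,
$$q_m\ge\tfrac13a^{-2Dk_0}.$$
The chirality of a frame is $\kappa_v=\det F_v$. Taking determinants in (10) gives $[\langle\kappa_v\kappa_w\rangle^2]\ge1-C/k_0$ at all separations. This is chiral-glass order.

For small $\beta$, use the random-cluster representation. Given the spins, open each bond independently with probability $1-e^{-\beta(1+J_{xy}\cos(\theta_x-\theta_y))}\le p=1-e^{-2\beta}$. Given the open bonds, different clusters rotate independently. So $|\langle\mathbf S_x\cdot\mathbf S_y\rangle|$ is at most the connection probability in independent percolation with parameter $p$.

A path across an $\eta_k$-bond crosses a copy of $\mathcal B_{L_k}$, which has length at least $L_k$ and degrees at most $\Delta^2$. This has probability at most $Ck^C(p\Delta^2)^{L_k}$. Identify each lattice spin with its partners. The sum of $e^{\text{range}}$ times the crossing probability, over all connections at a site, is then at most
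$$6ep+C\sum_kk^C(ep\Delta^2)^{L_k}.$$
For small $p$ this is below $1/2$. Summing over self-avoiding paths gives exponential decay. ∎

*Proof of Theorem 2.* The upper bound was obtained in (F3). For the lower bound, let $\gamma=D-2<1$. Iterate Lemma 3 with $g=(2b)^\gamma$, starting from a link of large strength. Use repeated bonds as links, two-bond paths as aligners, and $\ell=2\lceil W'^{1/\gamma}\rceil$. Then $\ell/W$ is large at every step, and the chains are long enough.

At length $L=(2b)^k$ the strength is proportional to $L^\gamma$. The new chains and links contain $O(\ell^2W')=O(L^{2+\gamma})$ bonds, so
$$B_k\le C_0b(\ln b)^2(2b)^{2\gamma}B_{k-1}+C(2b)^{(2+\gamma)k}.$$
Since $1+2\gamma<2+\gamma$, the first coefficient is below $\frac12(2b)^{2+\gamma}$ for large $b$. Hence $B_k\le CL^D$, while (5) gives $W_s\ge cL^{D-2}$. For other $L$, round up to a power of $2b$. ∎

Theorem 2 also applies to periodic and antiperiodic boundary conditions. Wind one such cable around an $L^3$ cubic torus, identifying both terminals with the same lattice spin. The partition function factorizes. The periodic–antiperiodic free-energy difference acquires the independent symmetric term $\beta^{-1}\{V(\pi)-V(0)\}$. A vanishing density of added bonds therefore gives $\lambda_s\ge\gamma$ at nonzero temperature, for any prescribed $\gamma<1$. By the argument of (F3), no finite density can give $\lambda_s>1$.

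These results do not conflict with the arguments against vector spin-glass order below four dimensions [18]. As recalled in [2], those arguments require unbroken reflection symmetry, and our lattices have chiral-glass order. Theorem 1 shows that no argument using only the symmetries, the range of the bonds and their density can exclude order for any $D>2$. The lattices are specially designed, however. They are not periodic, their most crowded sites carry a polylogarithmic number of spins, and they depend on the interval $I$, which excludes $T=0$. We have not treated Heisenberg spins, for which two successive right angles no longer determine an axis and Lemma 1 would have to be replaced.

---

[1] J. Villain, J. Phys. C **10**, 4793 (1977).

[2] J. Maucourt and D. R. Grempel, arXiv:cond-mat/9709197.

[3] N. Akino and J. M. Kosterlitz, arXiv:cond-mat/0203299; see also arXiv:cond-mat/9806339.

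[4] L. W. Lee and A. P. Young, arXiv:cond-mat/0302371.

[5] J. H. Pixley and A. P. Young, arXiv:0804.3988.

[6] T. Obuchi and H. Kawamura, arXiv:1212.3804.

[7] P. Collet and J.-P. Eckmann, Commun. Math. Phys. **93**, 379 (1984).

[8] Y. R. Pei, arXiv:2609.38220.

[9] M. Demirtaş, A. Tuncer and A. N. Berker, arXiv:1502.06443; B. Atalay and A. N. Berker, arXiv:1809.06029.

[10] J. C. Slonczewski, Phys. Rev. Lett. **67**, 3172 (1991).

[11] B. Derrida, Phys. Rev. Lett. **45**, 79 (1980).

[12] G. De las Cuevas and T. S. Cubitt, Science **351**, 1180 (2016).

[13] J. von Neumann, in *Automata Studies* (Princeton, 1956); P. Gács, J. Comput. Syst. Sci. **32**, 15 (1986).

[14] P. Erdős, Bull. Amer. Math. Soc. **51**, 898 (1945).

[15] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), Theorem 2.3.6.

[16] N. D. Mermin, J. Math. Phys. **8**, 1061 (1967).

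[17] P. Contucci and F. Unguendoli, arXiv:cond-mat/0409127.

[18] H. Nishimori and Y. Ozeki, J. Phys. Soc. Jpn. **59**, 289 (1990); M. Schwartz and A. P. Young, Europhys. Lett. **15**, 209 (1991).
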